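\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,cite}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\E}{\mathbb{E}}

\begin{document}

\begin{titlepage}
\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}
\vspace{2cm}
\begin{center}
{\Large Renormalization group and nonlinear diffusion equation}
\end{center}
\vspace{3cm}
\begin{abstract}
\noindent
We extend the relation between the exact renormalization group equation for a scalar field and the diffusion equation to seed actions that are not quadratic. The correlation functions of the effective theory are expressed through those of a nonlinearly diffused field and a tower of contact terms in the bare theory. We prove that these objects are unique and that the tower terminates only for a quadratic seed action. Under a stability condition, the contact terms are bounded uniformly in the bare field, the bare cutoff and the volume. For polynomial seed actions of any coupling strength with a Pauli--Villars cutoff function, we further prove that the contact terms are quasi-local and that all moments of the diffused field stay bounded as the bare cutoff is removed. The effective and the diffused correlation functions then agree at separated points up to terms that decay faster than any power. The proofs are nonperturbative.
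\end{abstract}
\end{titlepage}

\section{Introduction}

A field can be coarse-grained by letting it diffuse. The solution of
\begin{align}
\partial_\tau\varphi(\tau,x)=\Delta\varphi(\tau,x)\ ,\qquad \varphi(0,x)=\phi(x)
\end{align}
retains only the modes of $\phi$ with $p^2\lesssim 1/\tau$, much as a Wilson effective action $S_\Lambda$ retains those with $p^2\lesssim\Lambda^2$ \cite{WK}. Its nonlinear version, the gradient flow, yields finite composite operators in gauge theories \cite{Luscher}.

For a scalar field this analogy is an identity. Sonoda and Suzuki \cite{SS1} found that, with a suitable normalization of $\varphi$,
\begin{align}
\Big\langle\prod_{i=1}^n\phi(x_i)\Big\rangle^c_\Lambda
=\Big\langle\prod_{i=1}^n\varphi(\tau,x_i)\Big\rangle^c_{\Lambda_0}+\delta_{n,2}\,r(x_1-x_2)\ ,
\label{old}
\end{align}
where $\Lambda_0$ is the bare cutoff, $\tau=\Lambda^{-2}-\Lambda_0^{-2}$, and $r$ is a contact term. Matsumoto, Tanaka and Tsuchiya \cite{MTT} extended (\ref{old}) to the exact renormalization group (ERG) equation with any cutoff function and any quadratic seed action. They also argued that it fails once the seed action has interaction vertices, and left open what should replace it. Such vertices belong to the general ERG equation and are unavoidable in its manifestly gauge-invariant form \cite{LM,AGMR}.

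Two other lines of work come close to this question. Carosso \cite{Carosso} treated the ERG equation as the Fokker--Planck equation of a Langevin process, and showed for a linear drift that effective and diffused correlation functions agree at long distances. Nonlinear drifts are discussed in \cite{CarossoThesis} as a future direction. The gradient flow ERG \cite{SS2,AHH,NS} does accommodate nonlinear diffusion, but it takes an analog of (\ref{old}) as the definition of $S_\Lambda$. The resulting equation has functional derivatives of order higher than two, so it is not the ERG equation with a seed action. It is also known that a direct nonlinear gradient flow of $\phi^4$ theory need not have finite correlation functions (see the discussion in \cite{Fujikawa}).

In this paper, we keep the ERG equation of \cite{MTT} and remove the restriction to quadratic seed actions. We show that $r$ has to be replaced by an infinite tower of field-dependent terms. The algebraic form of the new relation follows from the Langevin representation and Brillinger's formula for cumulants \cite{Brillinger}. By itself it says little, since the new terms might diverge with $\Lambda_0$ or have long range. Our main result is that, under conditions that we verify for interacting seed actions, they do neither. Hence the physical content of (\ref{old}) survives: a deterministic functional of the bare field reproduces the effective theory at separated points, and its composite operators are finite whenever those of the effective theory are. To our knowledge, this has not been shown before for a non-quadratic seed action.

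We work on a $d$-dimensional periodic lattice with spacing $a=1/\Lambda_0$ and side $L\ge 1/\Lambda$, and write
\begin{align}
\int_x=a^d\sum_x\ ,\qquad (f,g)=\int_x f(x)g(x)\ ,\qquad \|f\|^2=(f,f)\ .
\end{align}
Here $|x|$ is the distance on the torus, $\nabla$ is the lattice derivative, and $p^2$ is the symbol of the lattice Laplacian $-\Delta$. Primes on functionals denote functional derivatives. Except in section 3, constants $C$ never depend on $\Lambda_0$, $\Lambda$, $L$ or the positions of the fields.

The rest of the paper proceeds as follows. Section 2 states the results and gives an example. In section 3, we prove the relation and show that it cannot be simplified. In section 4, we prove the bounds on the contact terms. In section 5, we verify their hypotheses for the example, which includes the $\phi^4$ seed action. Section 6 contains the conclusion and a discussion.

\section{Relation between renormalization group and nonlinear diffusion}

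We put $t=\ln(\Lambda_0/\Lambda)$, and denote an intermediate scale by $\Lambda_s=\Lambda_0e^{-s}$ with $0\le s\le t$. In terms of $c_t=-\dot C_\Lambda$, where $\dot C_\Lambda$ is the cutoff function, the ERG equation of \cite{MTT} reads
\begin{align}
\partial_te^{-S_\Lambda}=\int_{x,y}c_t(x-y)\frac{\delta}{\delta\phi(x)}
\left[\left(\frac12\frac{\delta}{\delta\phi(y)}+\frac{\delta\hat S_t}{\delta\phi(y)}\right)e^{-S_\Lambda}\right]\ .
\label{ERG}
\end{align}
We assume that $c_t(p^2)$ is positive, so that (\ref{ERG}) is parabolic, and continuously differentiable in $t$. We set $\sigma_t=c_t^{1/2}$. The seed action $\hat S_t[\phi]$ is any functional such that it and all its $\phi$ derivatives are continuous in $(t,\phi)$ and polynomially bounded, and $\hat S''_t$ is bounded below, locally uniformly in $t$. We consider solutions of (\ref{ERG}) whose moments are locally bounded in $t$. The expectation value with the weight $e^{-S_\Lambda}$ is $\langle\cdots\rangle_\Lambda$, and a superscript $c$ selects the connected part.

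The Langevin equation associated with (\ref{ERG}) is \cite{Carosso}
\begin{align}
d\Phi_s=-c_s\hat S'_s[\Phi_s]\,ds+\sigma_s\,dW_s\ ,\qquad \Phi_0=\phi\ ,
\label{Langevin}
\end{align}
where $W$ is a Brownian motion with covariance $\min(s,s')\,a^{-d}\delta_{xy}$. Let $\E$ be the average over $W$ at fixed $\phi$, and $\E[X_1;\dots;X_n]$ the joint cumulant. We define
\begin{align}
\varphi_n(x_1,\dots,x_n)=\E[\Phi_t(x_1);\dots;\Phi_t(x_n)]\ ,\qquad \varphi=\varphi_1\ .
\label{def}
\end{align}
These are deterministic functionals of the bare field, fixed by the cutoff function and the seed action alone. We call $\varphi$ the diffused field and the $\varphi_n$ with $n\ge2$ the contact terms. They obey the nonlinear diffusion equations
\begin{align}
\partial_t\varphi_n=\delta_{n,2}\,c_t(x_1-x_2)
-\sum_{i=1}^n\E\big[\Phi_t(x_1);\dots;(c_t\hat S'_t[\Phi_t])(x_i);\dots;\Phi_t(x_n)\big]
\label{hierarchy}
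\end{align}
with $\varphi=\phi$ and $\varphi_{n\ge2}=0$ at $t=0$. For a polynomial seed action, the right-hand side is a polynomial in $\varphi_1,\varphi_2,\dots$.

\medskip\noindent
{\bf Statement 1 (the relation).} {\it For every bare action,
\begin{align}
\Big\langle\prod_{i=1}^n\phi(x_i)\Big\rangle^c_\Lambda
=\sum_{\pi}\Big\langle\prod_{P\in\pi}\varphi_{|P|}\big((x_i)_{i\in P}\big)\Big\rangle^c_{\Lambda_0}\ ,
\label{relation}
\end{align}
where $\pi$ runs over the partitions of $\{1,\dots,n\}$, and each factor counts as one operator in the connected part. The $\varphi_n$ are the only continuous, polynomially bounded functionals for which (\ref{relation}) holds for all $n$ and all bare actions.}

\medskip\noindent
{\bf Statement 2 (rigidity).} {\it Suppose that, for a single configuration $\phi$ and each $t$ in an open interval, only finitely many $\varphi_n$ are nonzero. Then $\hat S_t$ is at most quadratic throughout that interval.}

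\medskip
For $\hat S_t=\frac12(\phi,c_t^{-1}\chi_t\phi)$, the process $\Phi$ is Gaussian, and (\ref{hierarchy}) reduces to $\partial_t\varphi=-\chi_t\varphi$ and $\partial_tr=c_t-2\chi_tr$ with $r=\varphi_2$. Then (\ref{relation}) is the result of \cite{MTT}. For any other seed action, Statements 1 and 2 exclude (\ref{old}) for every choice of $\varphi$ that is independent of the bare action, even if finitely many further terms are allowed.

The size of the contact terms is governed by the symmetric operator
\begin{align}
A_s[\phi]=\sigma_s\hat S''_s[\phi]\sigma_s+\tfrac12\partial_s\ln c_s\ .
\end{align}
We impose the stability condition
\begin{align}
A_s[\phi]\ge\theta>0\qquad\text{for all $\phi$ and $0\le s\le t$}\ ,
\label{S}
\end{align}
which is of Bakry--\'Emery type \cite{BE}. It is preserved when any convex interaction is added to the seed action. We fix $0<m\le1$ and put
\begin{align}
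\nu^2=\frac1{2\theta}\int_xe^{2m\Lambda|x|}\sigma_t(x)^2\ .
\end{align}
This number involves only the cutoff function at the final scale. In the example below it is of order $\Lambda^{d-2}$.

\medskip\noindent
{\bf Statement 3 (finiteness).} {\it Assume (\ref{S}). For every configuration $\phi$ and $n\ge2$, we have $|\varphi_n|\le C_n\nu^n$, where $C_n$ depends only on $n$. For every bare action and $q\ge1$,
\begin{align}
0\le\langle|\phi(x)|^q\rangle_\Lambda^{1/q}-\langle|\varphi(x)|^q\rangle_{\Lambda_0}^{1/q}\le2\sqrt q\,\nu\ .
\label{finite}
\end{align}}

Thus the moments of the nonlinearly diffused field stay finite as $\Lambda_0\to\infty$ if and only if those of the effective theory do.

We measure the range of the seed action by the dimensionless quantity
\begin{align}
D_s(z)=\max_{|x-z|\le1/\Lambda_s}\int_y\big|A_s[\phi](x,y)\big|\,\Lambda_s^2|x-y|^2e^{2m\Lambda_s|x-y|}\ ,
\end{align}
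and consider two conditions, each for all $z$ and $0\le s\le t$:
\begin{align}
&\langle D_s(z)^q\rangle_{\Lambda_s}^{1/q}\le M_q\quad\text{for all $q\ge1$}\ ,\label{L}\\
&D_s(z)\le M\quad\text{for all $\phi$}\ .\label{Lsup}
\end{align}
The constants $M_q$ and $M$ need not be small.

\medskip\noindent
{\bf Statement 4 (locality).} {\it Assume (\ref{S}) and (\ref{L}), and let $q,N\ge1$ and $\ell>0$. If two of the points $x_1,\dots,x_n$ are at least $\ell$ apart, then
\begin{align}
\langle|\varphi_n|^q\rangle_{\Lambda_0}^{1/q}\le C\nu^n(1+\Lambda\ell)^{-N}\ .
\label{decay}
\end{align}
If $n\ge1$ and $Y$ is the set of sites at distance at least $\ell$ from all $x_i$, then
\begin{align}
\Big\langle\Big\|1_Y\,\sigma_0\frac{\delta\varphi_n}{\delta\phi}\Big\|^q\Big\rangle_{\Lambda_0}^{1/q}
\le C\sqrt\theta\,e^{-\theta t}\nu^n(1+\Lambda\ell)^{-N}\ .
\label{dependence}
\end{align}
Consequently, if $n\ge2$ and all the points are at least $\ell$ apart,
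\begin{align}
\bigg|\Big\langle\prod_{i=1}^n\phi(x_i)\Big\rangle^c_\Lambda-\Big\langle\prod_{i=1}^n\varphi(x_i)\Big\rangle^c_{\Lambda_0}\bigg|
\le C\nu^2\bar\nu^{\,n-2}(1+\Lambda\ell)^{-N}\ ,
\label{main}
\end{align}
where $\bar\nu=\nu+\max_i\langle|\phi(x_i)|^n\rangle_\Lambda^{1/n}$. The constant $C$ depends only on $d,n,q,N,m$ and the constants in (\ref{L}). Under (\ref{Lsup}), the factor $(1+\Lambda\ell)^{-N}$ can be replaced by $e^{-m\Lambda\ell/2n}$, and (\ref{decay}) and (\ref{dependence}) hold for each $\phi$ without averaging.}

\medskip
The bound (\ref{decay}) justifies the name contact term, and (\ref{dependence}) says that the $\varphi_n$ see the bare field only near their arguments.

We end this section with an example. We take
\begin{align}
&c_t=\frac2{\Lambda^2}Q\ ,\qquad Q=\Big(1+\frac{p^2}{2k\Lambda^2}\Big)^{-2k}\ ,\qquad
\chi_t=\frac{2p^2}{\Lambda^2}-\frac\eta2\ ,\label{ex1}\\
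&\hat S_t=\frac12(\phi,c_t^{-1}\chi_t\phi)+\Lambda^d\int_xV\big(\Lambda^{-(d-2)/2}\phi(x)\big)\ .\label{ex2}
\end{align}
Here $k$ is an integer larger than $d/2$, or $k=\infty$, which means $Q=e^{-p^2/\Lambda^2}$. The case $k=\infty$, $V=0$ is the example of \cite{MTT} with $\zeta=0$. The interaction has the same dimensionless strength at all scales, so it does not die out as $\Lambda_0\to\infty$.

\medskip\noindent
{\bf Statement 5 (the example).} {\it Let $V''\ge-\gamma$ with $\gamma\ge0$, and suppose that $\theta\equiv1-\eta/2-2\gamma>0$. Then (\ref{S}) holds, and $\nu\le C\Lambda^{(d-2)/2}$ with $m=1/(16\sqrt d)$. Moreover:

(a) If $V''$ is bounded, (\ref{Lsup}) holds.

(b) Let $V$ be a polynomial of degree $2j\ge4$ and $k<\infty$. Suppose that the bare action satisfies $\langle|\phi(x)|^q\rangle_{\Lambda_0}^{1/q}\le B_q\Lambda_0^{(d-2)/2}$ for all $q$ and $x$. Then (\ref{L}) holds, and
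\begin{align}
\langle|\varphi(x)|^q\rangle_{\Lambda_0}^{1/q}\le\langle|\phi(x)|^q\rangle_\Lambda^{1/q}\le C_q\Lambda^{(d-2)/2}\ .
\label{apriori}
\end{align}
All constants depend only on $d,k,\eta,V$, the $B_q$ and the order of the moment.}

\medskip
The hypothesis in (b) only says that the bare field has bounded moments in lattice units. It holds for lattice $\phi^4$ theory in either phase and at the critical point, as we check in section 5. In case (b), the right-hand side of (\ref{main}) is therefore $C\Lambda^{n(d-2)/2}(1+\Lambda\ell)^{-N}$.

For $V=\lambda\phi^4/4!$ with any $\lambda>0$, the first of the equations (\ref{hierarchy}) is
\begin{align}
\partial_\tau\varphi(x)=\Big(\Delta+\frac\eta4\Lambda^2\Big)\varphi(x)
-\frac\lambda6\Lambda^{4-d}\int_yQ(x-y)\Big[\varphi(y)^3+3\varphi(y)\varphi_2(y,y)+\varphi_3(y,y,y)\Big]\ .
\label{phi4}
\end{align}
Dropping $\varphi_2$ and $\varphi_3$ would give the classical gradient flow of the seed action. This is not a good approximation. At first order in $\lambda$, the term with $\varphi_2$ multiplies the linear response of the zero mode by $1-\lambda\int_0^tds\,\Lambda_s^{2-d}r_s(x=0)$, and this integral grows like $\ln(\Lambda_0/\Lambda)$.

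The condition $\theta>0$ cannot be relaxed to $\theta\geq0$. For $V=0$ we have $r(p=0)=2\Lambda^{-2}\int_0^te^{-2\theta s}ds$, which diverges with $\Lambda_0$ when $\theta\le0$.

\section{Proof of the relation (\ref{relation}) and of its rigidity}

In this section the lattice is fixed, so that the field space has finite dimension. In terms of $\xi_s=\sigma_s^{-1}\Phi_s$, the Langevin equation becomes
\begin{align}
d\xi_s=-H'_s[\xi_s]\,ds+dW_s\ ,\qquad
H_s[\xi]=\hat S_s[\sigma_s\xi]+\tfrac14\big(\xi,(\partial_s\ln c_s)\xi\big)\ ,
\label{xi}
\end{align}
and $H''_s[\xi]=A_s[\sigma_s\xi]$. For each continuous path $W$, the difference $y=\xi-W$ solves an ordinary differential equation. Since $A_s$ is bounded below,
\begin{align}
\tfrac12\partial_s\|y\|^2\le C\|y\|^2+\|y\|\,\|H'_s[W_s]\|\ .
\end{align}
The solution therefore exists for all $s$, depends smoothly on $\phi$ and $W$, and is polynomially bounded in $\|\phi\|$ and $\sup_s\|W_s\|$. Its derivatives with respect to the initial value obey linear equations with matrix $-A_s$ and sources built from lower derivatives, so they have the same kind of bound.

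Let $F$ be smooth with polynomially bounded derivatives, and let $F_s[\phi]$ be the mean of $F[\Phi_t]$ for the process started from $\phi$ at time $s$. By the above bounds, $F_s$ is in the same class and solves the backward Kolmogorov equation
\begin{align}
\partial_sF_s+\tfrac12{\rm Tr}(c_sF''_s)-(\hat S'_s,c_sF'_s)=0\ .
\end{align}
This is the adjoint of (\ref{ERG}), so $\int{\cal D}\phi\,F_s\,e^{-S_{\Lambda_s}}$ does not depend on $s$. Comparing $s=0$ with $s=t$ gives the Langevin representation
\begin{align}
\langle F[\phi]\rangle_\Lambda=\big\langle\E F[\Phi_t]\big\rangle_{\Lambda_0}\ .
\label{rep}
\end{align}

We introduce, as a formal power series in $J$,
\begin{align}
\Omega[J]=\ln\E\,e^{(J,\Phi_t)}=\sum_{n\ge1}\frac1{n!}\int_{x_1,\dots,x_n}\varphi_n(x_1,\dots,x_n)J(x_1)\cdots J(x_n)\ .
\end{align}
It\^o's formula gives
\begin{align}
\partial_t\Omega=\tfrac12(J,c_tJ)-e^{-\Omega}\,\E\big[(J,c_t\hat S'_t[\Phi_t])\,e^{(J,\Phi_t)}\big]\ ,
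\end{align}
whose Taylor coefficients are the equations (\ref{hierarchy}). From (\ref{rep}) we obtain
\begin{align}
\ln\langle e^{(J,\phi)}\rangle_\Lambda=\ln\langle e^{\Omega[J]}\rangle_{\Lambda_0}
=\sum_{l\ge1}\frac1{l!}\langle\Omega[J]^l\rangle^c_{\Lambda_0}\ .
\end{align}
Differentiating $n$ times at $J=0$ distributes the points $x_i$ among the $l$ factors. Each partition into $l$ blocks arises $l!$ times, and (\ref{relation}) follows. This step is Brillinger's formula \cite{Brillinger}.

For uniqueness, let $\tilde\varphi_n$ be another family that satisfies (\ref{relation}). Take a Gaussian bare weight with mean $\phi$ and let its covariance tend to zero. All connected functions of two or more operators vanish in this limit, so the right-hand side of (\ref{relation}) tends to $\tilde\varphi_n[\phi]$ for one family and to $\varphi_n[\phi]$ for the other. The two are thus equal, which proves Statement 1.

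Next, we prove Statement 2. We use the theorem of Marcinkiewicz \cite{Marcinkiewicz}: if the characteristic function of a random variable is the exponential of a polynomial, then the polynomial has degree at most two. By hypothesis, $(f,\Phi_t)$ has finitely many nonzero cumulants for every $f$. Its moment series is then that of an entire function $e^{\text{polynomial}}$, so it converges everywhere and gives the characteristic function. Hence $\Phi_t$ is Gaussian for all $t$ in the interval, with mean $\varphi$ and covariance $\varphi_2$. The covariance is nondegenerate, because the law of $\xi_t$ has a density by Girsanov's theorem.

For a polynomial $F$, we compute $\partial_t\E F[\Phi_t]$ once from It\^o's formula and once from the Gaussian law:
\begin{align}
\E\big[\tfrac12{\rm Tr}(c_tF'')-(\hat S'_t,c_tF')\big]
=\E\big[(\partial_t\varphi,F')+\tfrac12{\rm Tr}(\partial_t\varphi_2\,F'')\big]\ .
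\label{twoways}
\end{align}
Fix $t$, and let ${\cal H}_l$ be the space of polynomials of degree $l$ that are orthogonal, in this Gaussian law, to all polynomials of lower degree. For $F\in{\cal H}_l$ with $l\ge3$, integration by parts shows that $\E F'=\E F''=0$. Then (\ref{twoways}) reduces to
\begin{align}
0=\E(\hat S'_t,c_tF')=\E[\hat S_t\,{\cal N}F]\ ,\qquad
{\cal N}F=-{\rm Tr}(c_tF'')+\big(\varphi_2^{-1}(\Phi_t-\varphi),c_tF'\big)\ .
\end{align}
The operator ${\cal N}$ is symmetric and does not raise the degree, so it maps ${\cal H}_l$ into itself. It is invertible there, since $\E[F{\cal N}F]=\E(F',c_tF')>0$ for $F\neq0$. Thus $\hat S_t$ is orthogonal to every ${\cal H}_l$ with $l\ge3$. By the completeness of the Hermite polynomials, it is at most quadratic.

\section{Proof of the bounds on the contact terms}

We denote by $\|X\|_{q|\phi}=(\E|X|^q)^{1/q}$ the norm at fixed bare field, and by $\|X\|_q$ the norm that also includes the average $\langle\cdots\rangle_{\Lambda_0}$. We repeatedly use that a cumulant of order $n$ is multilinear, that it is bounded by $C_n$ times the product of the $L^n$ norms of its entries, and that for $n\ge2$ it is unchanged when constants are added to them.

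First, we calculate how $X=\Phi_t(x_0)$ responds to the noise. Let $u_s$ solve
\begin{align}
\partial_su_s=A_s[\Phi_s]u_s\ ,\qquad u_t(x)=\sigma_t(x-x_0)\ .
\label{u}
\end{align}
A variation of (\ref{xi}) obeys $d\,\delta\xi=-A_s\delta\xi\,ds+d\,\delta W$. Since $A_s$ is symmetric, $d(u,\delta\xi)=(u,d\,\delta W)$, and so
\begin{align}
\delta X=(u_0,\delta\xi_0)+\int_0^t(u_s,d\,\delta W_s)\ .
\label{response}
\end{align}
The integral is defined path by path through integration by parts. From (\ref{S}) we have $\partial_s\|u_s\|^2\ge2\theta\|u_s\|^2$, and hence
\begin{align}
\|u_s\|\le\sqrt{2\theta}\,\nu\,e^{-\theta(t-s)}\ .
\label{ubound}
\end{align}

For a set of sites $Y$, let $\E_Y$ average over the noise on $Y$ only. We claim that
\begin{align}
\|X-\E_YX\|_{q|\phi}\le2\sqrt q\,\|I_Y\|_{q|\phi}\ ,\qquad I_Y^2=\int_0^t\|1_Yu_s\|^2ds\ .
\label{MP}
\end{align}
We follow the rotation argument of Maurey and Pisier \cite{Pisier}. Let $\tilde W$ be an independent copy of $W$. Define $W^\alpha$ as $W\cos\alpha+\tilde W\sin\alpha$ on $Y$ and as $W$ elsewhere. Then $W^\alpha$ has the law of $W$, and $\partial_\alpha W^\alpha$ is a Brownian motion on $Y$ that is independent of $W^\alpha$. By (\ref{response}), the derivative $\partial_\alpha X[W^\alpha]$ at given $W^\alpha$ is a centered Gaussian variable with variance $I_Y^2$. Its norm is therefore at most $\sqrt q\,\|I_Y\|_{q|\phi}$. We integrate over $0\le\alpha\le\pi/2$ and note that $\E_YX$ is the average of $X[W^{\pi/2}]$ over $\tilde W$. Jensen's inequality then gives (\ref{MP}).

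By (\ref{ubound}), $I_Y\le\nu$. Taking $Y$ to be the whole lattice, we obtain
\begin{align}
\|\Phi_t(x)-\varphi(x)\|_{q|\phi}\le2\sqrt q\,\nu\ .
\label{fluct}
\end{align}
This implies $|\varphi_n|\le C_n\nu^n$ for $n\ge2$. With (\ref{rep}), it also implies the upper bound in (\ref{finite}), while the lower bound is Jensen's inequality. Statement 3 is proved.

Next, we show that $u_s$ stays near $x_0$. We use an exponential weight, as in Davies' method \cite{Davies}. For unbounded $V''$ the speed of propagation is random, as it is in anharmonic crystals \cite{MPPT}. Put
\begin{align}
Y=\{x:|x-x_0|\ge\ell\}\ ,\qquad\psi(x)=m\Lambda\min(|x-x_0|,\ell)\ ,\qquad\tilde u_s=e^\psi u_s\ .
\end{align}
The symmetry of $A_s$ gives
\begin{align}
\tfrac12\partial_s\|\tilde u_s\|^2
&=\int_{x,y}\tilde u_s(x)A_s(x,y)\cosh\big(\psi(x)-\psi(y)\big)\tilde u_s(y)\ge(\theta-\beta_s)\|\tilde u_s\|^2\ ,\\
\beta_s&=\max_x\int_y|A_s(x,y)|\big[\cosh\big(\psi(x)-\psi(y)\big)-1\big]\ ,
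\end{align}
where we used $2|\tilde u(x)\tilde u(y)|\le\tilde u(x)^2+\tilde u(y)^2$. Since $\|\tilde u_t\|\le\sqrt{2\theta}\,\nu$, this and (\ref{ubound}) lead to
\begin{align}
\|1_Yu_s\|\le\sqrt{2\theta}\,\nu\,e^{-\theta(t-s)}\,\Gamma\ ,\qquad
\Gamma=\min\big(1,e^{R-m\Lambda\ell}\big)\ ,\qquad R=\int_0^t\beta_s\,ds\ .
\label{uY}
\end{align}
In particular $I_Y\le\nu\Gamma$.

The essential point is that $R$ does not grow with the number of scales between $\Lambda$ and $\Lambda_0$. We have $|\psi(x)-\psi(y)|\le m\Lambda|x-y|$ and $\cosh b-1\le\frac12b^2e^{|b|}$. Moreover, $\psi(x)=\psi(y)$ whenever $|x-y|\le|x-x_0|-\ell$. With $\Lambda=e^{-(t-s)}\Lambda_s$, we find
\begin{align}
\beta_s\le\tfrac12e^{-2(t-s)}\max_x\,e^{-m\Lambda_s(|x-x_0|-\ell)_+}
\int_y|A_s(x,y)|\,\Lambda_s^2|x-y|^2e^{2m\Lambda_s|x-y|}\ ,
\label{beta}
\end{align}
where $b_+=\max(b,0)$. Under (\ref{Lsup}) this gives $R\le M/4$, so that $\Gamma\le Ce^{-m\Lambda\ell}$ for every $\phi$ and $W$.

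Under (\ref{L}), choose a maximal set of sites $z$ with mutual distances larger than $1/\Lambda_s$. Every site is within $1/\Lambda_s$ of one of them, so (\ref{beta}) implies
\begin{align}
\beta_s^q\le C^qe^{-2q(t-s)}\sum_ze^{-m\Lambda_s(|z-x_0|-\ell)_+}D_s(z)^q\ .
\end{align}
The weights in the sum add up to at most $C(1+\Lambda_s\ell)^d$. Here $D_s$ is evaluated at $\Phi_s$, so (\ref{rep}) allows us to apply (\ref{L}). For $q\ge d$ we obtain
\begin{align}
\|\beta_s\|_q\le CM_q\,e^{-2(t-s)}(1+\Lambda_s\ell)^{d/q}\le CM_q\,e^{-(t-s)}(1+\Lambda\ell)^{d/q}\ .
\end{align}
Thus $\|R\|_q\le CM_q(1+\Lambda\ell)^{d/q}$. For $\Lambda\ell\ge1$, Markov's inequality shows that $R>m\Lambda\ell/2$ has probability at most $C(\Lambda\ell)^{d-q}$. Outside this event $\Gamma\le e^{-m\Lambda\ell/2}$, and $\Gamma\le1$ always. Since $q$ is arbitrary,
\begin{align}
\|\Gamma\|_{q}\le C(1+\Lambda\ell)^{-N}\qquad\text{for all $q$ and $N$}\ .
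\label{Gamma}
\end{align}

Finally, we turn to the $\varphi_n$. Suppose that two of the $x_i$ are at least $\ell$ apart. Then the points split into two nonempty groups at distance at least $\ell/n$, since otherwise any two of them could be joined by at most $n-1$ shorter steps. Put
\begin{align}
X_i=\Phi_t(x_i)-\varphi(x_i)\ ,\qquad\tilde X_i=\E_{Y_i}X_i\ ,\qquad Y_i=\{x:|x-x_i|\ge\ell/2n\}\ .
\end{align}
At fixed $\phi$, the $\tilde X_i$ of the two groups depend on the noise at disjoint sets of sites. They are independent, and so $\E[\tilde X_1;\dots;\tilde X_n]=0$. By (\ref{fluct}), both $X_i$ and $\tilde X_i$ have norm at most $2\sqrt n\,\nu$ in $L^n$. Replacing $X_i$ by $\tilde X_i$ one at a time and using (\ref{MP}), we get
\begin{align}
|\varphi_n|\le C\nu^{n-1}\sum_i\|X_i-\tilde X_i\|_{n|\phi}\le C\nu^n\sum_i\|\Gamma_i\|_{n|\phi}\ ,
\end{align}
where $\Gamma_i$ is the factor in (\ref{uY}) for the center $x_i$ and the radius $\ell/2n$. Now (\ref{Gamma}) gives (\ref{decay}).

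By (\ref{response}), $\sigma_0\,\delta X/\delta\phi=u_0$. Hence $\sigma_0\,\delta\varphi_n/\delta\phi$ is a sum of $n$ cumulants, in each of which one entry is replaced by the corresponding $u_0$. We bound that entry by (\ref{uY}) at $s=0$ and the others by (\ref{fluct}), which gives (\ref{dependence}).

In (\ref{relation}), the partition into single points is the correlation function of the diffused fields. Every other partition has a block with at least two points. We apply (\ref{decay}) to that block and Statement 3 to the others, and obtain (\ref{main}). Under (\ref{Lsup}) we use $\Gamma\le Ce^{-m\Lambda\ell}$ in place of (\ref{Gamma}). This completes the proof of Statement 4.

\section{Polynomial seed actions}

In this section we prove Statement 5. All estimates at the scale $\Lambda_s$ are written in units in which $\Lambda_s=1$, so that $a\le1$ and $L\ge1$. For (\ref{ex1}) and (\ref{ex2}),
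\begin{align}
A_s=A^0+\sigma V''(\phi)\sigma\ ,\qquad
A^0=1-\frac\eta2+2p^2-\frac{p^2}{1+p^2/2k}\ .
\label{A0}
\end{align}
Since $A^0\ge1-\eta/2$ and $\sigma^2\le2$, the condition (\ref{S}) holds with $\theta=1-\eta/2-2\gamma$.

We need some bounds on kernels. With $\kappa=1/(2\sqrt d)$, the kernel $K_h$ of $e^{h\Delta}$ satisfies, uniformly in $a\le1$,\footnote{On the infinite lattice, $K_h$ is the law of $X$ with $X_\mu=a(n^+_\mu-n^-_\mu)$, where the $n^\pm_\mu$ are independent Poisson variables of mean $\bar n=h/a^2$. Their generating function gives $\E e^{2\kappa|X|}\le2^de^{2h}$. Also $\E\nabla_\mu g(X)=\E[g(X)(n^+_\mu-\bar n)]/(a\bar n)$, which is at most $h^{-1/2}(\E g(X)^2)^{1/2}$ in absolute value. Taking $|g|\le e^{\kappa|x|}$ proves the cases $|\alpha|\le1$. Higher derivatives follow by writing $K_h$ as a convolution of $|\alpha|$ equal factors. Periodization preserves the bound.}
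\begin{align}
\int_xe^{\kappa|x|}|\nabla^\alpha K_h(x)|\le C_\alpha h^{-|\alpha|/2}e^h\ .
\label{heat}
\end{align}
For finite $k$, $\sigma$ is a constant times $\int_0^\infty dh\,h^{k-1}e^{-2kh}K_h$, and for $k=\infty$ it is $\sqrt2K_{1/2}$. Therefore
\begin{align}
\int_xe^{\kappa|x|}|\nabla^\alpha\sigma(x)|\le C_\alpha\quad(|\alpha|\le2k-1)\ ,\qquad
|\sigma(x)|\le Ce^{-\kappa|x|/2}\ .
\label{sigma}
\end{align}
To get the second bound, we sum $\nabla_1\cdots\nabla_d\sigma$ on the infinite lattice over the orthant that extends outward from $x$, which is allowed because $d\le2k-1$. This gives $|\sigma(x)|\le Ce^{-\kappa|x|}$, and we then periodize. With $m=\kappa/8$, we conclude that $\nu\le C$.

For finite $k$ we can write
\begin{align}
A^0=-2\Delta+A^1\ ,\qquad A^1=1-\frac\eta2-2k+4k^2\int_0^\infty dh\,e^{-2kh}K_h\ ,
\label{A1}
\end{align}
so that $\int_xe^{\kappa|x|}|A^1(x)|\le C$. For $k=\infty$, $A^0=1-\eta/2-\Delta$. In both cases $A^0$ contributes at most a constant to $D_s$. For the interaction we use $|\sigma(x)|\le Ce^{-4m|x|}$ and $|x|^2e^{2m|x|}\le Ce^{3m|x|}$, and find
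\begin{align}
D_s(z)\le C+C\int_ye^{-m|y-z|}\,|V''(\phi(y))|\ .
\label{Dbound}
\end{align}
This proves (a). It also shows that (\ref{L}) follows once (\ref{apriori}) is known at every scale.

To prove (\ref{apriori}), we subtract the Gaussian part of the process and estimate a weighted energy of the rest, as is done in stochastic quantization \cite{SQ}. The additional difficulties here are that the nonlinear force is smeared by $\sigma$ and that the estimate must hold through arbitrarily many scales. Let $G_s$ be the solution of (\ref{Langevin}) with $V=0$, $\phi=0$ and the same noise. By (\ref{fluct}), $\|G_s(x)\|_q\le C_q$. Put $w=\Phi-G$ and $v=\sigma^{-1}w$. The noise cancels, and
\begin{align}
\partial_sv=-A^0v-\sigma V'(w+G)\ .
\end{align}

Fix $x_0$ and a small $\epsilon\le\kappa/2$. Let $\rho$ be the periodization of $\exp(-\sqrt{1+\epsilon^2\Lambda^2|x-x_0|^2})$, where $\Lambda$ is the final scale, so that $\rho$ does not depend on $s$. Since $\Lambda\le\Lambda_s$,
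\begin{align}
\rho(x)\le e^{\epsilon|x-y|}\rho(y)\ ,\qquad|\nabla^\alpha\rho|\le C_\alpha\epsilon\rho\quad(|\alpha|\ge1)\ ,\qquad
\int_x\rho\le C_\epsilon e^{d(t-s)}\ .
\label{rho}
\end{align}
We write $\|f\|_{\rho,q}=(\int_x\rho|f|^q)^{1/q}$. Convolution with a kernel $g$ is bounded in this norm by $\int_xe^{\epsilon|x|}|g(x)|$. The energy ${\cal E}_s=\|v_s\|_{\rho,2}^2$ is dimensionless, so it does not depend on the choice of units. It obeys
\begin{align}
\tfrac12\partial_s{\cal E}=-(\rho v,A^0v)-\big(\sigma\rho\sigma^{-1}w,V'(w+G)\big)\ .
\label{energy}
\end{align}

For the first term, summation by parts with (\ref{A1}) and (\ref{rho}) gives
\begin{align}
(\rho v,A^0v)\ge\|\nabla v\|_{\rho,2}^2-C\|v\|_{\rho,2}^2\ .
\label{linear}
\end{align}
We also have $v=\int_0^hdh'\,(\nabla^\dagger K_{h'})*\nabla v+(\sigma^{-1}K_h)*w$, where $-\Delta=\nabla^\dagger\nabla$ and $\sigma^{-1}$ is a difference operator of order $2k$. By (\ref{heat}),
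\begin{align}
\|v\|_{\rho,2}\le C\sqrt h\,\|\nabla v\|_{\rho,2}+Ch^{-k}\|w\|_{\rho,2}\qquad(0<h\le1)\ .
\label{interp}
\end{align}

For the second term, we move $\rho$ to the right of $\sigma^{-1}$. We use $\rho\nabla_\mu=\nabla_\mu\rho-T_\mu\rho_\mu$ and its analog for backward differences, where $T_\mu$ is the shift by one site and $\rho_\mu$ multiplies by the backward difference of $\rho$. The commutator of $\rho$ and $\sigma^{-1}$ is then a finite sum of terms $\nabla^\alpha T\tilde\rho$. In each term $|\alpha|\le2k-1$, $T$ is a shift by a bounded number of sites, and $|\tilde\rho|\le C\epsilon\rho$. The derivatives can be absorbed into $\sigma$ by (\ref{sigma}), so that
\begin{align}
\sigma\rho\sigma^{-1}w=\rho\,(w+\omega)\ ,\qquad\|\omega\|_{\rho,2j}\le C\epsilon\|w\|_{\rho,2j}\ ,
\end{align}
with $C$ independent of $\epsilon$. The leading coefficient of $V$ is positive, because $V''$ is bounded below. Young's inequality thus gives, for some $b>0$,
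\begin{align}
(w+\omega)V'(w+G)\ge2b\,w^{2j}-C\big(1+G^{2j}+\omega^{2j}\big)\ .
\end{align}
We now fix $\epsilon$ so small that
\begin{align}
\big(\sigma\rho\sigma^{-1}w,V'(w+G)\big)\ge b\|w\|_{\rho,2j}^{2j}-C\int_x\rho\,(1+G^{2j})\ .
\label{nonlinear}
\end{align}

We insert (\ref{linear}) and (\ref{nonlinear}) into (\ref{energy}) and add $\frac12(d+1){\cal E}$ to both sides. By (\ref{interp}) with a small fixed $h$, the terms proportional to $\|v\|^2_{\rho,2}$ are bounded by $\|\nabla v\|_{\rho,2}^2+C'\|w\|^2_{\rho,2}$. Since $j\ge2$, we have $C'w^2\le b\,w^{2j}+C$. The result is
\begin{align}
\partial_s{\cal E}_s\le-(d+1){\cal E}_s+C\int_x\rho\,(1+G_s^{2j})\ .
\label{gronwall}
\end{align}
By (\ref{rho}), the $L^q$ norm of the last term is at most $C_qe^{d(t-s)}$. At $s=0$ we have $a=1$, and $v_0=\sigma_0^{-1}\phi$ is a fixed finite combination of neighboring bare fields. The hypothesis on the bare action then gives $\|{\cal E}_0\|_q\le C_qe^{dt}$. The damping in (\ref{gronwall}) beats both factors:
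\begin{align}
\|{\cal E}_t\|_q\le C_qe^{-t}+C_q\int_0^te^{-(t-s)}ds\le C_q'\ .
\end{align}
At $s=t$ we have $\rho(x)\ge e^{-1-\epsilon|x-x_0|}$. The Cauchy--Schwarz inequality and (\ref{sigma}) yield
\begin{align}
|w_t(x_0)|^2\le{\cal E}_t\int_x\frac{\sigma(x_0-x)^2}{\rho(x)}\le C{\cal E}_t\ .
\end{align}
Hence $\|\Phi_t(x_0)\|_q\le C_q$. With (\ref{rep}) and (\ref{finite}), this is (\ref{apriori}). The same argument applies with any $\Lambda_s$ as the final scale, so (\ref{Dbound}) gives (\ref{L}). Statement 5 is proved.

Let us check the hypothesis of (b) for the bare action $\sum_x[\frac12(\nabla\phi)^2+\frac12m_0^2\phi^2+\frac1{4!}\lambda_0\phi^4]$ in lattice units, with $\lambda_0>0$. The Schwinger--Dyson equation at a site reads
\begin{align}
\langle\phi^{2n-1}(-\Delta\phi)\rangle+m_0^2\langle\phi^{2n}\rangle+\frac{\lambda_0}6\langle\phi^{2n+2}\rangle=(2n-1)\langle\phi^{2n-2}\rangle\ .
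\end{align}
The first term is nonnegative by translation invariance and summation by parts. H\"older's inequality then bounds $\langle\phi^{2n+2}\rangle$ in terms of $n$, $m_0^2$ and $\lambda_0$, for either sign of $m_0^2$ and uniformly in the volume.

\section{Conclusion and discussion}

We have extended the relation of \cite{SS1,MTT} to interacting seed actions. The linear diffusion equation is replaced by (\ref{hierarchy}), and the single contact term by a tower that is unique and necessarily infinite. Under the stability condition (\ref{S}), the tower is bounded independently of the bare theory and of $\Lambda_0$. Under (\ref{L}) it is also quasi-local, so that the effective and the diffused fields have the same correlation functions at separated points, in the sense of (\ref{main}). We verified these conditions for bounded $V''$, and for polynomial $V$ with a Pauli--Villars cutoff function. In the latter case, the composite operators of the diffused field are bounded uniformly in $\Lambda_0$ without any tuning of the bare action.

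We comment on what has not been proved. The bounds (\ref{apriori}) ensure that the moments converge along subsequences as $\Lambda_0\to\infty$. They do not show that the limit is unique or nontrivial, which in general requires tuning $\eta$ and the bare action. For a polynomial $V$ with the Gaussian cutoff function, Statements 1--3 hold as they stand, but we have Statement 4 only under the assumption (\ref{L}). By (\ref{Dbound}), that assumption is met whenever the moments of the effective theory stay bounded in units of $\Lambda_s$ along the flow.

Finally, (\ref{phi4}) shows that the diffusion equation selected by an interacting seed action is its gradient flow together with loop corrections, and that these corrections cannot be dropped. In a manifestly gauge-invariant ERG equation the cutoff function itself depends on the field, so the noise in (\ref{Langevin}) becomes multiplicative. It would be interesting to find a gauge-covariant form of (\ref{S}) under which the bounds of section 4 persist.

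\end{document}
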